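\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Sylow theorem for the integral group ring of $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} Let $G=\PSL(2,p^f)$ and let $r\neq p$ be a prime. Margolis showed that every unit of augmentation 1 and $r$-power order in $\Z G$ is rationally conjugate to an element of $G$. We give a short proof of this theorem. A comparison of consecutive Brauer characters bounds the Fourier transform of the partial augmentations of such a unit, and Parseval's identity then leaves room for only one non-zero partial augmentation. The strong Sylow theorem for $p=2$ or $f=1$ follows.

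\bigskip

For a finite group $G$ we write $V(\Z G)$ for the group of units of $\Z G$ with coefficient sum 1. Two elements or subgroups of $V(\Z G)$ are called rationally conjugate if a unit of $\Q G$ conjugates one to the other. The Zassenhaus Conjectures \cite{Zas74} predicted that torsion units, and more generally finite subgroups, of $V(\Z G)$ are rationally conjugate to elements and subgroups of $G$. This is true for nilpotent groups \cite{Wei91}, but in general it fails even for single units \cite{EM18}. When it is true for all subgroups of prime power order, one speaks of a strong Sylow theorem for $V(\Z G)$. Results of this type for solvable groups go back to \cite{KR93} and \cite{DJ96}. For $\PSL(2,q)$, units of prime order were studied by R.~Wagner \cite{Wag95} and M.~Hertweck \cite{Her07}, and 2-subgroups by Hertweck, C.~H\"ofert and W.~Kimmerle \cite{HHK09}. Building on this work, L.~Margolis \cite{Mar16} obtained the two theorems which we reprove here.

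\medskip\noindent
{\bf Theorem 1:} If $G=\PSL(2,p^f)$ and $r\neq p$ is a prime, then every element of $r$-power order in $V(\Z G)$ is rationally conjugate to an element of $G$.

\medskip\noindent
{\bf Theorem 2:} If $G=\PSL(2,p^f)$ with $p=2$ or $f=1$, then every subgroup of $V(\Z G)$ of prime power order is rationally conjugate to a subgroup of $G$.

\medskip
The original proof of Theorem 1 starts from two results of Hertweck \cite[Prop.~6.4, 6.5]{Her07}. It determines the partial augmentations of a unit from the multiplicity formulas of the HeLP-method \cite{LP89}, \cite{Her07}, by three nested inductions. Margolis, \'A.~del R\'{\i}o and M.~Serrano later treated all units of order prime to $2p$ \cite{MRS19}, and del R\'{\i}o and Serrano treated $\SL(2,q)$ \cite{RS19}. Both papers quote \cite{Mar16} for units of prime power order in $\Z\PSL(2,q)$.

As in these works, we use the symmetric powers of the natural module and induct on the order of the unit. The sums $\lambda_j$ below, and their relation to Brauer characters, are taken from \cite[Section~4]{MRS19}. The simplification comes from two observations. First, $\lambda_j$ lies in a known cyclotomic field, and only four of the eigenvalues which make up $\lambda_j$ contribute to it. Second, the $\lambda_j$ need not be determined, since a bound on their mean square suffices. (A different quadratic bound on partial augmentations, valid for all finite groups, appears in \cite{HLP90}.) Thus there is a single induction, no multiplicity formula is evaluated, and no earlier result on units in $\Z\PSL(2,q)$ enters the proof of Theorem 1. The deduction of Theorem 2 is essentially that of \cite{Mar16} and is included for completeness.

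\section{Brauer characters and known results}

Let $G$ be a finite group. The {\bf partial augmentation} $\eps_x(u)$ of $u\in\Q G$ at $x\in G$ is the sum of the coefficients of $u$ over the conjugacy class of $x$. It is invariant under conjugation of $u$ by units of $\Q G$.

\begin{lemma}[{\cite[Th.~2.5]{MRSW87}}]\label{criterion}
A torsion unit $u\in V(\Z G)$ is rationally conjugate to an element of $G$ if and only if, for each divisor $m$ of its order, $u^m$ has non-zero partial augmentation at only one conjugacy class.
\end{lemma}

Fix a prime $p$ and identify the roots of unity in $\overline{\mathbb{F}}_p$ with the complex roots of unity of order prime to $p$. A representation $\Theta$ of $G$ over $\overline{\mathbb{F}}_p$ extends linearly to $\Z G$. Its Brauer character $\varphi$ is then defined at every torsion unit $u\in V(\Z G)$ of order prime to $p$, as the complex sum of the eigenvalues of $\Theta(u)$. Eigenvalues are always counted with multiplicity.

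\begin{lemma}\label{facts}
Let $u\in V(\Z G)$ have finite order $N$.
\begin{enumerate}
\item[a)] $N$ divides the exponent of $G$ {\rm\cite[Cor.~4.1]{CL65}}.
\item[b)] $\eps_x(u)=0$ unless the order of $x$ divides $N$ {\rm\cite[Prop.~3.1]{Her06}, \cite[Th.~2.3]{Her07}}.
\item[c)] If $p\nmid N$, then $\varphi(u)=\sum_x\eps_x(u)\varphi(x)$, where $x$ runs over representatives of the $p$-regular classes of $G$ {\rm\cite[Th.~3.2]{Her07}}.
\end{enumerate}
\end{lemma}

For $p\nmid N$, the values of $\varphi$ on $\langle u\rangle$ determine the eigenvalues of $\Theta(u)$. So c) has two consequences. If $u$ is rationally conjugate to $g\in G$, then $\Theta(u)$ and $\Theta(g)$ have the same eigenvalues. If $\varphi$ is real on the $p$-regular elements of $G$, then the eigenvalues of $\Theta(u)$ are permuted by inversion.

\medskip
Now let $G=\PSL(2,q)$ with $q=p^f$, and put $e=\gcd(2,q-1)$. We recall some facts from \cite[II.8]{Hup67}. The group $G$ has cyclic subgroups of the coprime orders $(q-1)/e$ and $(q+1)/e$, and each $p$-regular element $x$ is conjugate into one of them. The conjugates of $x$ in $\langle x\rangle$ are $x$ and $x^{-1}$. Hence, if $g\in G$ has prime power order $N$ with $p\nmid N$, then
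\begin{equation}\label{classes}
\text{the } g^i \text{ with } 0\leq i\leq N/2 \text{ represent the classes of elements of order dividing } N.
\end{equation}
All involutions of $G$ are conjugate. A Sylow $r$-subgroup is elementary abelian if $r=p$, dihedral if $r=2\neq p$, and cyclic otherwise. Here the four-group counts as dihedral.

The following representations are classical. They were first applied to torsion units in \cite{Her07}.

\begin{lemma}\label{reps}
There are representations $\Theta_0,\Theta_1,\dots$ of $G$ over $\overline{\mathbb{F}}_p$ with the following property. For each $g\in G$ of order $N$ prime to $p$ there is a primitive $N$-th root of unity $\zeta$ such that, for all $k$, the eigenvalues of $\Theta_k(g)$ are the $\zeta^j$ with $-k\leq j\leq k$. In particular the Brauer character $\varphi_k$ of $\Theta_k$ is real.
\end{lemma}

\noindent{\it Proof:} Let $\Theta_k$ be the action of $\SL(2,q)$ on homogeneous polynomials of degree $2k$ in two variables. The centre acts trivially. A preimage of $g$ has order prime to $p$, so it is diagonalizable, with eigenvalues $\gamma^{\pm1}$ say. It multiplies the monomials in an eigenbasis by $\gamma^{2j}$, $-k\leq j\leq k$. Take $\zeta=\gamma^2$. This has order $N$, because $g^i=1$ exactly when $\gamma^i=\pm1$. \qed

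\medskip
The last lemma is needed only for Theorem 2.

\begin{lemma}\label{subgroups}
Let $R$ be a finite subgroup of $V(\Z G)$.
\begin{enumerate}
\item[a)] $|R|$ divides $|G|$, and $\eps_1(u)=0$ for $1\neq u\in R$ {\rm\cite[(37.3), (1.4)]{Seh93}}.
\item[b)] If $\sigma$ is an isomorphism from $R$ onto a subgroup $H$ of $G$ which preserves the values of all complex characters of $G$, then $R$ is rationally conjugate to $H$ {\rm\cite[(37.6)]{Seh93}}.
\item[c)] Suppose $R$ is an $r$-group for a prime $r\neq p$. If $r$ is odd, then $R$ is cyclic {\rm\cite[Cor.~1]{Her08}}. If $r=2$, then $R$ is cyclic or dihedral {\rm\cite[Th.~2.1]{HHK09}}.
\end{enumerate}
\end{lemma}

\section{Proofs of the theorems}

We begin with an elementary application of Parseval's identity. Let $\zeta$ be a primitive $N$-th root of unity. For $\alpha\in\Q(\zeta)$ denote by $M(\alpha)$ the arithmetic mean of the Galois conjugates of $\alpha$. The map $M$ is $\Q$-linear.

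\begin{prop}\label{parseval}
Let $\eps_i$, $0\leq i\leq N/2$, be integers with sum $1$, and set
\[
\lambda_j=\sum_i\eps_i\,(\zeta^{ij}+\zeta^{-ij})\qquad(j\in\Z).
\]
If $M(\lambda_d^2)\leq6$ for every divisor $d<N$ of $N$, then exactly one $\eps_i$ is non-zero.
\end{prop}

\noindent{\it Proof:} The automorphism $\zeta\mapsto\zeta^a$ sends $\lambda_d$ to $\lambda_{ad}$. So $M(\lambda_d^2)$ is the mean of the $\lambda_j^2$ over the residues $j$ modulo $N$ with $\gcd(j,N)=d$. Since also $\lambda_0^2=4$, the mean of all the $\lambda_j^2$ is strictly less than $6$. The real functions $j\mapsto\zeta^{ij}+\zeta^{-ij}$ on $\Z/N\Z$, for $0\leq i\leq N/2$, are pairwise orthogonal, and each has mean square $2$ or $4$. Therefore
\[
2\sum_i\eps_i^2\ \leq\ \frac1N\sum_{j=0}^{N-1}\lambda_j^2\ <\ 6 .
\]
As $\sum_i\eps_i^2\equiv\sum_i\eps_i=1\pmod 2$, this forces $\sum_i\eps_i^2=1$. \qed

\bigskip
\noindent{\it Proof of Theorem 1:} Let $u\in V(\Z G)$ have order $N=r^n>1$. By induction on $n$, the unit $u^r$ is rationally conjugate to an element of $G$. By Lemma \ref{criterion} it remains to show that $u$ itself has only one non-zero partial augmentation.

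By Lemma \ref{facts}\,a) there is $g\in G$ of order $N$. In view of \eqref{classes}, after replacing $g$ by another generator of $\langle g\rangle$ we may assume that $u^r$ is rationally conjugate to $g^r$. Choose $\zeta$ for $g$ as in Lemma \ref{reps} and put $\eps_i=\eps_{g^i}(u)$ for $0\leq i\leq N/2$. By Lemma \ref{facts}\,b) all other partial augmentations of $u$ vanish, so the $\eps_i$ have sum $1$. Define $\lambda_j$ as in Proposition \ref{parseval} and fix a divisor $d<N$ of $N$. It suffices to prove $M(\lambda_d^2)\leq6$.

\medskip
\noindent{\it Step 1: Only four eigenvalues contribute to $\lambda_d$.} We have $\varphi_d(g^i)-\varphi_{d-1}(g^i)=\zeta^{id}+\zeta^{-id}$, so Lemma \ref{facts}\,c) gives
\begin{equation}\label{difference}
\lambda_d=\varphi_d(u)-\varphi_{d-1}(u).
\end{equation}
The left side lies in $\Q(\zeta^d)$ by its definition. Since $d<N$ are powers of $r$, the field $\Q(\zeta)$ has degree $d$ over $\Q(\zeta^d)$, with basis $1,\zeta,\dots,\zeta^{d-1}$. An $N$-th root of unity outside $\langle\zeta^d\rangle$ is a $\Q(\zeta^d)$-multiple of one of $\zeta,\dots,\zeta^{d-1}$. Comparing the coefficients of $1$, we see that \eqref{difference} remains true when all eigenvalues outside $\langle\zeta^d\rangle$ are deleted from the right side.

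We count the eigenvalues which remain. For each $k$, the matrices $\Theta_k(u)^r$ and $\Theta_k(g)^r$ have the same eigenvalues. So those of $\Theta_k(u)$ can be listed as
\[
\eta_j\zeta^j\qquad(-k\leq j\leq k),\qquad\text{where }\eta_j^r=1 .
\]
The group $\langle\zeta^d\rangle$ contains all $r$-th roots of unity, so it contains $\eta_j\zeta^j$ if and only if $d\mid j$. It therefore contains one eigenvalue of $\Theta_{d-1}(u)$ and three of $\Theta_d(u)$, the latter with $r$-th powers $\zeta^{-rd},1,\zeta^{rd}$. Both families are permuted by inversion, because the $\varphi_k$ are real. So the first consists of a sign $t=\pm1$, and the second has the form $s,\omega,\omega^{-1}$ with $s=\pm1$. Hence
\begin{equation}\label{four}
\lambda_d=s-t+\omega+\omega^{-1}.
\end{equation}

\noindent{\it Step 2: The estimate.} If $s=t$, then all conjugates of $\lambda_d$ lie in $[-2,2]$ and $M(\lambda_d^2)\leq4$. This settles the case of odd $r$, as $-1$ is then not an $N$-th root of unity.

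Let $r=2$ and $s-t=\pm2$. If $\omega^2=1$, then the three eigenvalues all have square $1$, so $\zeta^{d}=-1$ and $\lambda_d=2\sum_i(-1)^i\eps_i\equiv2\pmod4$. But \eqref{four} gives $\lambda_d\in\{0,\pm4\}$ in this case. Thus $\omega^2\neq1$. A root of unity of $2$-power order other than $\pm1$ is Galois conjugate to its negative. Hence $M(\omega)=0$ and $M(\omega^2)\in\{0,-1\}$, and \eqref{four} yields
\[
M(\lambda_d^2)=M\bigl(6\pm4(\omega+\omega^{-1})+\omega^2+\omega^{-2}\bigr)\leq6. \qquad\qed
\]

\bigskip
\noindent{\it Proof of Theorem 2:} Let $R\neq1$ be a finite $r$-subgroup of $V(\Z G)$ for some prime $r$. If $r\neq p$ and $R$ is cyclic, Theorem 1 applies. By Lemma \ref{subgroups}\,c) three cases are left. In the first two we use that an involution of $V(\Z G)$ has the same character values as the involutions of $G$. Indeed, by Lemmas \ref{facts}\,b) and \ref{subgroups}\,a), its only non-zero partial augmentation is at their unique class.

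Let $r=p=2$. By Lemmas \ref{facts}\,a) and \ref{subgroups}\,a), $R$ is elementary abelian of order at most $q$. So it is isomorphic to a subgroup of $G$, and Lemma \ref{subgroups}\,b) applies to any such isomorphism.

Let $r=2\neq p$ and let $R$ be dihedral, with $\langle v\rangle$ cyclic of index $2$. As $|R|$ divides $|G|$, there is an isomorphism $\sigma$ from $R$ onto a subgroup $H$ of a Sylow 2-subgroup of $G$. By Theorem 1 and \eqref{classes}, $v$ is rationally conjugate to $\sigma(v)^i$ for some odd $i$. Composing $\sigma$ with an automorphism of $H$, we may take $i=1$. Then $\sigma$ preserves character values on $\langle v\rangle$. All other elements of $R$ are involutions, so Lemma \ref{subgroups}\,b) applies again.

Finally let $r=p$ be odd and $f=1$. Then $R=\langle u\rangle$ has order $p$. This case is due to Wagner \cite{Wag95}, and we follow \cite[Prop.~6.1]{Her07}. Let $\delta=\pm1$ with $p\equiv\delta\pmod4$. The group $G$ has two classes of elements of order $p$, represented by $x$ and $y$ say, and a character $\chi$ of degree $(p+\delta)/2$ taking the values $(\delta\pm\sqrt{\delta p})/2$ on them \cite[\S38]{Dor71}. We have $\eps_x(u)+\eps_y(u)=1$, so $m=\eps_x(u)-\eps_y(u)$ is odd. With $\xi=\exp(2\pi i/p)$, the quadratic Gauss sum gives
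\[
\chi(u)=\frac{\delta+m\sqrt{\delta p}}{2}=\frac{1+\delta}{2}+\sum_{a=1}^{p-1}\frac{1+m\bigl(\frac ap\bigr)}{2}\,\xi^a .
\]
The coefficients on the right add up to $\chi(1)$. Up to scalars, $\sum_{a=0}^{p-1}\xi^a=0$ is the only rational relation among the $p$-th roots of unity, so these coefficients are the multiplicities of the eigenvalues of $u$. They are thus non-negative, whence $m=\pm1$. So one of $\eps_x(u)$ and $\eps_y(u)$ vanishes, and Lemma \ref{criterion} completes the proof. \qed

\bigskip
\noindent{\bf Remark:} The proof of Theorem 1 also covers units of $2$-power order in $V(\Z\SL(2,q))$ for odd $q$, the case treated by a longer computation in \cite[Prop.~4.1]{RS19}. Statement \eqref{classes} holds for $2$-elements of $\SL(2,q)$. Let $\zeta^{\pm1}$ be the eigenvalues of $g$, and let $\psi_k$ be the Brauer character of the action on homogeneous polynomials of degree $k$. Then $\lambda_1=\psi_1(u)$ is a sum of two roots of unity, so $M(\lambda_1^2)\leq4$. For a divisor $d$ of $N$ with $1<d<N$ we have $\lambda_d=\psi_d(u)-\psi_{d-2}(u)$. The list $-k,-k+2,\dots,k$ contains three multiples of $d$ for $k=d$ and one for $k=d-2$, so Steps 1 and 2 apply unchanged.

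\end{document}
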